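\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\rk}[1]{\|#1\|}
\newcommand{\zero}{\mathbf 0}

\title{Robust safety and liveness for pushdown timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A timed automaton can be correct in its ideal semantics and yet fail under every positive timing error. Robust model checking asks whether some positive error is tolerated. It is well understood for finite control. With an unbounded stack a new difficulty arises: an error may become visible only after unboundedly many iterations of a loop, and the stack can count these iterations.

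In this paper, we prove that robust safety and robust B\"uchi emptiness of pushdown timed automata are EXPTIME-complete, so robustness costs no more than exact verification. This holds with ages on the stack, with any choice of perturbed constraints, and with no assumption on cycles. The upper bound extends to drifting clocks. A robust automaton always tolerates a doubly exponentially small error, and in general no more. The proof writes a perturbed run as an average of integer runs, which leads to a small set of inductive rules with a single acceleration. We also characterise the storage mechanisms for which robust safety is decidable: they are exactly those over which boundedness of distance automata is decidable.

\medskip\noindent\textbf{Keywords:} Timed automata, Pushdown automata, Robustness, Reachability, Liveness
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of perfect clocks. Puri~\cite{Puri00} observed that this idealisation is not harmless. Errors can accumulate along a cycle, so that a state unreachable in the model is reachable under every positive clock drift. The same happens when guards are enlarged by some $\delta>0$. This gave rise to \emph{robust model checking}: is there a $\delta>0$ for which the perturbed automaton is still correct? For finite control the problem was solved for safety~\cite{Puri00,DDMR08} and LTL~\cite{BMR06}, assuming that cycles reset all clocks. Bouyer, Markey and Sankur~\cite{BMS11} removed this assumption for guard enlargement. They obtained a PSPACE algorithm for $\omega$-regular properties and a singly exponential bound on $1/\delta$.

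Recursive real-time programs call for \emph{pushdown timed automata} (PDTA)~\cite{BER94}. Their reachability problem is EXPTIME-complete, even if stack symbols have ages~\cite{AAS12,CL15}. Akshay, Gastin and Prakash~\cite{AGP21} gave a zone-based algorithm for it in the form of inductive rules, with the aim of making timed recursive systems verifiable in practice. All these results concern the ideal semantics. They do not say whether a verified program remains correct on any physical clock. To our knowledge, no algorithm for robust model checking of PDTA was known.

In this paper, we show that robust safety and liveness of PDTA are EXPTIME-complete, and we determine the order of magnitude of the tolerated error (Theorem~\ref{thm:main}). The upper bound takes three steps.
\begin{itemize}
\item First, we remove both real time and the parameter $\delta$. Up to a factor depending only on the automaton, a run with error $1/N$ amounts to $N$ integer runs along the same transitions, of which only a few violate any given guard.
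\item Next, we summarise such a family by two relations: $R$ contains the moves of all its members, and $Z$ those that can be made with arbitrarily small error. Iterating a loop replaces $Z$ by $ZRZ$. Applying this on both sides of a recursive call gives our inductive rules.
\item Finally, we show that the rules are complete. This is the main difficulty, since errors can also build up across a balanced derivation tree, and not only along one branch.
\end{itemize}
The first step does not depend on the stack. We use it to show that, for an arbitrary storage mechanism, robust safety is equivalent to boundedness of distance automata over the languages of that storage (Theorem~\ref{thm:storage}). It follows that robust safety is decidable for several stacks with boundedly many phases. It is undecidable for counters with resets, although exact safety is decidable there.

Several ideas come from earlier work. Rounding a run with a common offset is the digitization of Henzinger, Manna and Pnueli~\cite{HMP92}. Families of runs with few violations are \emph{sequential flows}, which Colcombet, Fijalkow and Ohlmann~\cite{CFO21} related to distance automata by max-flow min-cut. Our summaries and their acceleration are a form of the flow semigroup of Gimbert, Mascle and Totzke~\cite{GMT25}, who treat flows under regular constraints. Acceleration of idempotents and induction on ideals are standard tools for limitedness~\cite{Leu91,Sim94,Col09}, and limitedness was applied to the sampled semantics of timed automata in~\cite{AKY10}. What we add is the correspondence between robustness and flows, its converse, and a completeness proof for context-free constraints that keeps the complexity singly exponential.

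After the preliminaries, Section~\ref{sec:problem} explains the problem caused by the stack. Section~\ref{sec:rules} gives the rules and proves them correct. Section~\ref{sec:algo} derives the algorithm and the lower bounds, and Section~\ref{sec:storage} treats other storage mechanisms.

\section{Preliminaries}

\subsection{Pushdown timed automata}

An \emph{atomic constraint} over a set $X$ of clocks has the form $x\sim c$ or $x-y\sim c$, where ${\sim}\in\{<,\le,\ge,>\}$ and $c\in\mathbb N$ is written in binary. A \emph{guard} is a conjunction of atomic constraints, each marked \emph{exact} or \emph{soft}. We write $x=c$ for $x\le c\wedge x\ge c$.

A PDTA $\cA=(Q,X,q_0,\Gamma,\Delta,F)$ has finitely many transitions $(q,g,\mathrm{op},Y,q')$. Here $g$ is a guard, $Y\subseteq X$ is the set of clocks to reset, and $\mathrm{op}$ is $\mathrm{nop}$, $\mathrm{push}_a$ or $\mathrm{pop}_{a,h}$, with $a\in\Gamma$ and $h$ a guard on the age of the popped symbol. A run starts in $q_0$ with the empty stack and the valuation $\zero$, and alternates delays and transitions. Symbols are pushed with age $0$, and clocks and ages grow at rate $1$.

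A \emph{path} is a sequence of transitions that is executable from the empty stack when guards are ignored. A run is determined by its path $t_1t_2\cdots$ and its timestamps $0=\tau_0\le\tau_1\le\cdots$. Along a fixed path, every tested value is a difference of two timestamps.

\subsection{Perturbations and robustness}

For $\delta\ge0$, the automaton $\cA_\delta$ is obtained by raising every soft upper bound by $\delta$ and lowering every soft lower bound by $\delta$. When all constraints are soft, this is the usual guard enlargement. When all are exact, $\cA_\delta=\cA$.

We consider three notions of \emph{accepting run}: finite runs ending in $F$; finite runs ending in $F$ with an empty stack; and infinite runs that visit $F$ infinitely often and whose timestamps diverge. Accepting runs represent bad behaviours. We call $\cA$ \emph{robust} if $\cA_\delta$ has no accepting run for some $\delta>0$. Deciding this is \emph{robust safety} for the first two notions and \emph{robust B\"uchi emptiness} for the third.

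\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Robust safety and robust B\"uchi emptiness of PDTA are EXPTIME-complete.
\item There is a polynomial $P$ such that, if $\cA$ is robust, then $\cA_\delta$ has no accepting run for $\delta=2^{-2^{P(|\cA|)}}$.
\item There are robust PDTA of size polynomial in $n$ that have an accepting run for $\delta=2^{1-2^n}$.
\end{enumerate}
The lower bounds hold with only soft constraints, and without ages or diagonal constraints.
\end{theorem}

\subsection{A normal form}

A PDTA is \emph{simple} if it has no age constraints and only atomic constraints $x\le c$ and $x\ge c$. We assume that it has a clock, and that each guard has at most one soft upper and one soft lower bound per clock. An infinite run of a simple PDTA is accepting if it uses a given set $\Delta_F$ of transitions infinitely often. Let $m$ be the number of clocks of $\cA$ plus the total size of its distinct atomic constraints.

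\begin{lemma}\label{lem:normal}
In time $\mathrm{poly}(|\cA|)\cdot2^{\mathrm{poly}(m)}$ one can compute a simple PDTA $\cB$, with $O(m)$ clocks and no new constant other than $1$, such that for all $0<\delta<1/2$:
\[
\cA_\delta\text{ has an accepting run}\ \Rightarrow\ \cB_\delta\text{ has one}\ \Rightarrow\ \cA_{2\delta}\text{ has one}.
\]
\end{lemma}

\begin{proof}
The first three steps are known constructions, which we check to be uniform in $\delta\in(0,1)$.

\emph{Divergence.} Add a clock $z$. For each transition entering $F$, add a copy that resets $z$ and has the extra exact constraint $z\ge1$. These copies form $\Delta_F$.

\emph{Ages} (as in~\cite{CL15}). A push guesses the age guard of the matching pop, or that there is no such pop, and stores the guess with the symbol. We say that the symbol \emph{carries} the atomic constraints of this guard. Each atomic age constraint $\alpha$ gets a clock $x_\alpha$, and a pop tests $\alpha$ on $x_\alpha$ instead of the age. For a lower bound $\alpha$, every push of a symbol carrying $\alpha$ resets $x_\alpha$. For an upper bound, such a push resets $x_\alpha$ only if no symbol on the stack carries $\alpha$. The set of constraints carried by the stack is kept in the state and saved at each push.

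At a pop, $x_\alpha$ is at most the age for a lower bound and at least the age for an upper bound, so no run is added. Conversely, take a run and make the correct guesses. For a lower bound, $x_\alpha$ is at least the age at which this symbol, or some symbol above it carrying $\alpha$, was popped. For an upper bound, $x_\alpha$ is at most the age at which the lowest symbol carrying $\alpha$ will be popped. So all tests succeed.

\emph{Diagonals} (as in~\cite{BDGP98}). The truth of a constraint on $x-y$ changes only when $x$ or $y$ is reset. It then reduces to a non-diagonal constraint with the same mark, or to a truth value independent of $\delta\in(0,1)$. Keep a bit in the state that may be set at such a reset only if this reduced constraint holds, and test the bit in place of the diagonal.

\emph{Strictness.} Let $\cA'$ be the automaton obtained so far. Take its product with the region automaton~\cite{AD94} of the clock part of $\cA'_1$. This keeps exactly the finite and infinite paths that have a run in $\cA'_1$. Then make all constraints non-strict, and call the result $\cB$. A run of $\cA'_\delta$ is a run of $\cA'_1$, so it gives a run of $\cB_\delta$. Conversely, let $\tau$ be the timestamps of a run of $\cB_\delta$, and let $\tau'$ be those of a run of $\cA'_1$ along the same path. Then $(1-\delta)\tau+\delta\tau'$ satisfies the exact constraints, strict ones included, and violates the soft ones by less than $2\delta$.
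\end{proof}

\section{Robustness in PDTA and the problem with cycles}\label{sec:problem}

Consider the following PDTA, in which all constraints are soft and acceptance is in $q_3$ with an empty stack:
\[
\begin{array}{lll}
q_0\xrightarrow{\,y=2,\ \{y\}\,}q_1, &
q_1\xrightarrow{\,x=2,\ \mathrm{push}_a,\ \{x\}\,}q_0, &
q_0\xrightarrow{\,x\le0\,\wedge\,y\ge1,\ \{x,y\}\,}q_2,\\[1ex]
q_2\xrightarrow{\,x=1,\ \mathrm{pop}_a,\ \{x\}\,}q_2, &
q_2\xrightarrow{\,g\,}q_3.
\end{array}
\]
In the ideal semantics $x=y$ whenever the run is in $q_0$, so $q_2$ is unreachable. Under enlargement, each iteration of the first cycle can increase $y-x$, by at most $2\delta$. Leaving after $n$ iterations is possible if $n\delta\ge1$, and requires $2n\delta\ge1-2\delta$.

If $g$ is true, the automaton is therefore not robust. If $g$ is $y\le3$ and $\delta<1/8$, then at most three symbols can be popped. So $n\le3$, which is too few to leave the cycle, and the automaton is robust.

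The two automata have the same exact behaviour, so an exact analysis cannot separate them. Accelerating the first cycle on its own, as one would for finite control, wrongly rejects the second automaton. A loop that pushes must be accelerated together with the loop that pops. Moreover, either loop may be repeatable only thanks to errors accumulated in loops nested inside it. We need summaries that compose and that can be accelerated again and again.

\section{Viewing robust reachability using inductive rules}\label{sec:rules}

Fix a simple PDTA $\cA$ with $k$ clocks and largest constant $M$.

\subsection{Perturbed runs as averages of integer runs}

Let $V=\{0,\dots,M+2\}^X$. We map integer valuations to $V$ by truncating each value at $M+2$, which does not affect the guards of $\cA_0$ or $\cA_1$. For a transition $t$, let $Z_t\subseteq V\times V$ consist of the pairs $(p,p')$ such that, in $\cA_0$, some delay in $\{0,\dots,M+2\}$ followed by $t$ leads from $p$ to a valuation with truncation $p'$. Define $R_t\supseteq Z_t$ in the same way from $\cA_1$.

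A \emph{trace} along $w=t_1t_2\cdots$ is a sequence $p_0,p_1,\dots$ in $V$ with $(p_{i-1},p_i)\in R_{t_i}$ for all $i$. It is \emph{faulty at step $i$} if $(p_{i-1},p_i)\notin Z_{t_i}$. A random trace is \emph{$\varepsilon$-good} if, for every $i$, it is faulty at step $i$ with probability at most $\varepsilon$. A \emph{bundle} is a finite family of traces along $w$ that takes at most $\kappa=k+2$ values at each position and has at most $2k$ faulty members at each step.

\begin{lemma}\label{lem:average}
Let $w$ be a finite or infinite path from $q_0$.
\begin{enumerate}
\item If there is an $\varepsilon$-good random trace along $w$ from $\zero$, then $w$ has a run in $\cA_\varepsilon$.
\item If $w$ has a run in $\cA_{1/N}$, then there is a bundle of $N$ traces along $w$ from $\zero$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} For each pair in $R_t$ fix a delay witnessing it, chosen for $\cA_0$ if the pair is in $Z_t$. The random trace becomes a random integer run of $\cA_1$. Replace each timestamp by its expectation. Exact constraints hold surely, hence also for the expectation. A soft constraint is violated by at most $1$, with probability at most $\varepsilon$. So the expectation violates it by at most $\varepsilon$.

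\textbf{2.} For $\theta\in\{0,\frac1N,\dots,\frac{N-1}N\}$, replace each timestamp $\tau_i$ by $\lfloor\tau_i+\theta\rfloor$. A clock value $s=\tau_i-\tau_j$ becomes $\lfloor s\rfloor$ or $\lceil s\rceil$. Thus we get a run of $\cA_1$, hence a trace, and constraints that held without enlargement still hold.

Suppose $s$ violates a soft constraint by $\eta\le1/N$. The rounded value violates it only if the fractional part of $\tau_j+\theta$ lies in a half-open interval of length $\eta$. This happens for at most one $\theta$. So at most $2k$ traces are faulty at each step.

Finally, the valuation after step $i$ is determined by $k+1$ rounded timestamps. Each of them changes at most once as $\theta$ ranges over $[0,1)$. So the valuation takes at most $k+2$ values.
\end{proof}

\subsection{Rules for PDTA}

A \emph{summary} is a pair $a=(Z(a),R(a))$ of relations on $V$ such that $Z(a)\subseteq R(a)$, and the domain and range of $R(a)$ have at most $\kappa$ elements each. Summaries are multiplied by composing both relations. Together with the pair $1$ of identity relations they form a monoid $\bM$, and
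\[
|\bM|\le1+|V|^{2\kappa}\,3^{\kappa^2}=2^{O(k^2\log(M+3))}.
\]
For an idempotent $e=(Z,R)$ we put
\[
e^\sharp=(ZRZ,\;R).
\]
From $Z\subseteq R$, $ZZ=Z$ and $RR=R$ we get $Z\subseteq ZRZ\subseteq R$. We also get that $e^\sharp$ is idempotent, that $(e^\sharp)^\sharp=e^\sharp$, and that $e^\sharp=e\,e^\sharp e$.

For the two sides of a recursive call we use the monoid $\bP$ of pairs of summaries, with product $(u,v)(u',v')=(uu',v'v)$. On $\bP$, the maps $Z$, $R$ and $\sharp$, and inclusion, are taken componentwise.

Let $G$ be a context-free grammar over $\Delta$ in Chomsky normal form, with set of nonterminals $\cN$. In Section~\ref{sec:algo} it will generate paths of $\cA$. Table~\ref{tbl:rules} defines sets $S_B\subseteq\bM$, describing the words derived from $B$, and sets $C_{B,B'}\subseteq\bP$, describing derivations $B\Rightarrow^*wB'w'$.

\begin{table}[ht]
\centering
\[
\begin{array}{c}
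\dfrac{B\to t\qquad Z(a)\subseteq Z_t\qquad R(a)\subseteq R_t}{a\in S_B}\ \text{\scriptsize Letter}
\qquad\quad
\dfrac{}{(1,1)\in C_{B,B}}\ \text{\scriptsize Empty}\\[3.5ex]
\dfrac{B\to B'B''\qquad a\in S_{B'}}{(a,1)\in C_{B,B''}}\ \text{\scriptsize Left}
\qquad\quad
\dfrac{B\to B'B''\qquad a\in S_{B''}}{(1,a)\in C_{B,B'}}\ \text{\scriptsize Right}\\[3.5ex]
\dfrac{c\in C_{B,B'}\qquad c'\in C_{B',B''}}{cc'\in C_{B,B''}}\ \text{\scriptsize Compose}
\qquad\quad
\dfrac{(u,v)\in C_{B,B'}\qquad a\in S_{B'}}{uav\in S_B}\ \text{\scriptsize Plug}\\[3.5ex]
\dfrac{e\in C_{B,B}\qquad ee=e}{e^\sharp\in C_{B,B}}\ \text{\scriptsize Pump}
\end{array}
\]
\caption{Inductive rules for robust verification.}\label{tbl:rules}
\end{table}

\begin{theorem}\label{thm:rules}
Let $S_B$ and $C_{B,B'}$ be the least sets closed under the rules of Table~\ref{tbl:rules}.
\begin{enumerate}
\item (finiteness) They can be computed in time polynomial in $|\cA|$, $|G|$ and $|\bM|$.
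\item (soundness) If $a\in S_B$, $(p,p')\in Z(a)$ and $\varepsilon>0$, then along some $w\in L(B)$ there is an $\varepsilon$-good random trace from $p$ to $p'$.
\item (completeness) There is a number $T\le2^{\mathrm{poly}(|\cN|,|\bM|)}$ with the following property. For every $w\in L(B)$ and every bundle along $w$, there is $a\in S_B$ such that all but at most $T$ traces of the bundle have their pair of endpoints in $Z(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1 and 2]
\textbf{1.} There are polynomially many facts and rule instances. As $|V|\le|\bM|$, each instance can be checked in polynomial time.

\textbf{2.} Say that a word \emph{$\varepsilon$-realises} $a$ if, along this word, every pair in $R(a)$ is joined by a trace and every pair in $Z(a)$ is joined by an $\varepsilon$-good random trace. We prove the following by induction on the rules, for all $\varepsilon>0$ at once. Each $a\in S_B$ is $\varepsilon$-realised by a word of $L(B)$. For each $(u,v)\in C_{B,B'}$, there is a derivation $B\Rightarrow^*wB'w'$ in which $w$ and $w'$ $\varepsilon$-realise $u$ and $v$.

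This is clear for Letter and Empty. Concatenating traces shows that $ww'$ $\varepsilon$-realises $ab$ whenever $w$ and $w'$ $\varepsilon$-realise $a$ and $b$. This settles all other rules except Pump.

For Pump, we repeat the derivation $n+2$ times, where $n\ge2/\varepsilon$. It suffices to show that if $w$ $(\varepsilon/2)$-realises an idempotent $e=(Z,R)$ of $\bM$, then $w^{n+2}$ $\varepsilon$-realises $e^\sharp$. Pairs in $R=R^{n+2}$ are joined by traces. For a pair $(p,p')\in ZRZ$, choose $(p,r)\in Z$, $(r,r')\in R$ and $(r',p')\in Z$. Pick $i$ uniformly in $\{2,\dots,n+1\}$. As $Z$ is idempotent, we can go from $p$ to $r$ by an $(\varepsilon/2)$-good random trace along the first $i-1$ copies of $w$. We go from $r$ to $r'$ by any trace along the $i$th copy, and then to $p'$ by an $(\varepsilon/2)$-good random trace along the remaining copies. Each step is faulty with probability at most $\varepsilon/2+1/n\le\varepsilon$.
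\end{proof}

\subsection{Completeness of the rules}

\paragraph{Stable elements.}
Let $\bS$ be $\bM$ or $\bP$. The \emph{rank} $\rk a$ of $a\in\bS$ is the size of the ideal $\bS a\bS$. Clearly $\rk{xay}\le\rk a$, and equality means that $xay$ and $a$ generate the same ideal. We use a standard fact on finite monoids (see~\cite{Pin86}):
\begin{equation}\label{eq:green}
\rk{ab}=\rk a\ \Rightarrow\ a\in ab\,\bS,\qquad\qquad\rk{ab}=\rk b\ \Rightarrow\ b\in\bS\,ab .
\end{equation}
An element is \emph{stable} if it generates the same ideal as some idempotent $e$ with $e^\sharp=e$. The next lemma says that in a stable product, errors made in the middle do not matter.

\begin{lemma}\label{lem:stable}
\leavevmode
\begin{enumerate}
\item If $e$ is idempotent, $s\in\bS e^\sharp\bS$ and $\rk s\ge\rk e$, then $s$ is stable.
\item If $s=amb$ is stable and $\rk a=\rk b=\rk s$, then $Z(a)R(m)Z(b)\subseteq Z(s)$.
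\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} We have $\rk s\le\rk{e^\sharp}\le\rk e\le\rk s$, so $s$ and $e^\sharp$ generate the same ideal.

\textbf{2.} Let $e=e^\sharp$ generate the same ideal as $s$. Write $s=xey$ with $x=xe$ and $y=ey$. Then $x$, $y$, $e$ and $s$ have the same rank. By~\eqref{eq:green}, $a\in s\bS\subseteq x\bS$ and $b\in\bS s\subseteq\bS y$, say $a=x\alpha$ and $b=\beta y$. Also by~\eqref{eq:green}, $e=x'x=yy'$ for some $x'$ and $y'$.

Put $g=e\alpha m\beta e$. Then $xgy=s=xey$. Multiplying by $x'$ on the left and $y'$ on the right gives $g=e$. Since $a=xe\cdot e\alpha$ and $b=\beta e\cdot ey$, and since $Z\subseteq R$ for every element,
\[
Z(a)R(m)Z(b)\subseteq Z(x)\,Z(e)R(g)Z(e)\,Z(y)=Z(x)Z(e^\sharp)Z(y)=Z(s).\qedhere
\]
\end{proof}

\paragraph{Certificates.}
Fix a derivation tree of $w$ and a bundle along $w$. A summary $a$ \emph{covers} a factor of $w$ if the endpoints of every trace on this factor form a pair in $R(a)$. Its \emph{error} is the number of traces for which this pair is not in $Z(a)$.

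A \emph{certificate} of a subtree with root $B$ is an element of $S_B$ that covers its yield. A \emph{context} is a subtree with root $B$ from which a subtree with root $B'$ has been removed. A certificate of it is an element of $C_{B,B'}$ whose components cover its left and right yields. The error is then a pair of numbers, compared componentwise. A context is \emph{elementary} if the removed subtree is a child of the root. We use four immediate facts.
\begin{itemize}
\item[(C1)] A leaf $B\to t$ has a certificate of error at most $2k$. Take for $R$ the pairs used by the bundle at this step, and $Z=R\cap Z_t$.
\item[(C2)] The rules Left, Right, Compose and Plug combine certificates of adjacent pieces into a certificate of their union. The errors at most add up.
\item[(C3)] Replacing an idempotent factor $e$ by $e^\sharp$ in a product preserves $R$ and can only enlarge $Z$. So it preserves covering and does not increase the error.
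\item[(C4)] If $a,m,b$ cover three consecutive factors, or three consecutive contexts, and $Z(a)R(m)Z(b)\subseteq Z(amb)$, then the error of $amb$ is at most the sum of the errors of $a$ and $b$.
\end{itemize}
We must find a certificate of the whole tree whose error is bounded independently of the tree. We start with contexts. Put $\ell=|\cN||\bP|+1$ and $K=(3\ell)^{|\bP|}$.

\begin{lemma}[Contexts]\label{lem:contexts}
Let $\mathbf E$ be a pair of numbers. If a context is a sequence of elementary contexts, each having a certificate of error at most $\mathbf E$, then it has a certificate of error at most $K\mathbf E$.
\end{lemma}

\begin{proof}
Let $\mathbf E_j=(3\ell)^j\mathbf E$. Call a nonempty infix of the sequence \emph{$j$-deep} if it has a certificate of error at most $\mathbf E_j$ and rank at most $|\bP|-j$. We show by induction on $j$:
\begin{quote}
an infix that contains no $j$-deep infix has a certificate of error at most $\mathbf E_j$.
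\end{quote}
For $j=|\bP|$ nothing is $j$-deep, and this is the lemma. For $j=0$ every elementary context is $0$-deep, so the infix is empty and $(1,1)$ is a certificate.

Assume the claim for $j$, put $r=|\bP|-j$, and let $c$ contain no $(j+1)$-deep infix. This means:
\begin{equation}\label{eq:shallow1}
\text{certificates of nonempty infixes of $c$ with error at most $\mathbf E_{j+1}$ have rank at least $r$.}
\end{equation}
We may assume that $c$ contains a $j$-deep infix. Repeatedly cut $c$ after a $j$-deep infix that ends as early as possible, and attach what remains at the end to the last block. This gives $c=c_1\cdots c_n$, where each block consists of one $j$-deep infix and at most two infixes containing none. So $c_i$ has a certificate $a_i$ of error at most $3\mathbf E_j$ and rank at most $r$. If $n\le\ell$, then $s=a_1\cdots a_n$ has error at most $\mathbf E_{j+1}$ and we are done. Assume $n>\ell$.

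By~\eqref{eq:shallow1}, all $a_i$ and all $a_ia_{i+1}$ have rank exactly $r$. Hence so do all prefixes $a_1\cdots a_i$. Indeed, if $a_1\cdots a_i$ has rank $r$, then $a_i\in\bP\,a_1\cdots a_i$ by~\eqref{eq:green}, and so $a_ia_{i+1}\in\bP\,a_1\cdots a_{i+1}$.

There are $i<i'\le\ell$ such that $c_i$ and $c_{i'}$ end at the same nonterminal $B$, and $a_1\cdots a_i=a_1\cdots a_{i'}$. Call this common value $x$. Let $e\in C_{B,B}$ be the idempotent power of $a_{i+1}\cdots a_{i'}$. Then $xe=x$ and $\rk e\le r$. By Pump and (C3), $xe^\sharp$ is a certificate of $c_1\cdots c_i$ of error at most $\mathbf E_{j+1}$. It has rank at least $r$ by~\eqref{eq:shallow1}, so it is stable by Lemma~\ref{lem:stable}(1).

The elements $xe^\sharp$, $x$ and $s$ all have rank $r$ and generate the same ideal, so $s$ is stable. By Lemma~\ref{lem:stable}(2) and (C4), applied with $a=a_1$ and $b=a_n$, the error of $s$ is at most $6\mathbf E_j\le\mathbf E_{j+1}$.
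\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}(3)]
Put
\[
h=|\cN||\bM|^2+1,\qquad E_0=2k,\qquad E_{j+1}=30\cdot2^hK^2E_j,\qquad T=E_{|\bM|}.
\]
Then $\log T$ is polynomial in $|\cN|$ and $|\bM|$. Call a subtree \emph{$j$-deep} if it has a certificate of error at most $E_j$ and rank at most $|\bM|-j$. We show by induction on $j$:
\begin{quote}
a subtree that contains no $j$-deep subtree has a certificate of error at most $E_j$.
\end{quote}
For $j=|\bM|$ this gives the theorem. For $j=0$ it holds vacuously, since leaves are $0$-deep by (C1).

Assume the claim for $j$. Put $r=|\bM|-j$, $E=E_j$ and $H=5\cdot2^hKE$, so that $E_{j+1}=6KH$. Let $\mathcal T$ contain no $(j+1)$-deep subtree. This means:
\begin{equation}\label{eq:shallow2}
\text{certificates of subtrees of $\mathcal T$ with error at most $6KH$ have rank at least $r$.}
\end{equation}
We identify nodes with their subtrees. A node is \emph{heavy} if it contains a $j$-deep subtree, and \emph{light} otherwise. Light nodes have certificates of error at most $E$, so we may assume that $\mathcal T$ is heavy.

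A \emph{fork} is a node with two heavy children. A \emph{base} is a heavy node with no heavy child. A base is itself $j$-deep, and we fix for it a certificate of error at most $E$ and rank at most $r$. From any heavy node, a unique descending sequence of heavy nodes leads to the nearest fork or base. We call the resulting context, which may be empty, a \emph{link}. The side subtrees of a link are light. By Lemma~\ref{lem:contexts} we can fix for each link a certificate of error at most $(KE,KE)$. Let $b(f)$ be the largest number of forks on a branch starting at $f$.

\medskip\noindent\emph{Claim. Every fork or base $f$ has a certificate of error at most $H$ and rank $r$, which is stable if $b(f)\ge h$.}

\medskip
Adding the certificate of a link then gives the same statement for all heavy nodes, with error at most $H+2KE\le2H$. Indeed the rank stays $r$ by~\eqref{eq:shallow2}, so stability is preserved. For the node $\mathcal T$ this completes the induction step. We prove the claim by induction on $b(f)$.

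\smallskip\noindent\textbf{Case $b(f)\le h$.}
The subtree $f$ is made of at most $2^h$ bases and $2^{h+1}$ links, joined at forks. Combining their certificates gives a certificate $s$ of error at most $2^hE+2^{h+1}\cdot2KE\le H$. It has the certificate of a base as a factor, so its rank is $r$ by~\eqref{eq:shallow2}. This suffices if $b(f)<h$.

If $b(f)=h$, take a branch with forks $f=f_1,\dots,f_h$. The same pieces give certificates $s_i$ of $f_i$, and $(x_i,y_i)$ of the context from $f$ to $f_i$, with $s=x_is_iy_i$. There are $i<i'$ such that $f_i$ and $f_{i'}$ have the same nonterminal $B$ and $(x_i,y_i)=(x_{i'},y_{i'})$. Let $(u,v)\in C_{B,B}$ be the certificate of the context from $f_i$ to $f_{i'}$ built from these pieces, and let $(e,e')$ be its idempotent power. Then $x_ie=x_i$ and $e'y_i=y_i$. As $f_i$ is a fork, this context contains a base, so $e$ or $e'$ has rank at most $r$. By Pump and (C3),
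\[
s^*=x_i\,e^\sharp\,s_i\,e'^{\,\sharp}\,y_i
\]
is a certificate of $f$ of error at most $H$. It has rank $r$ by~\eqref{eq:shallow2}, and it is stable by Lemma~\ref{lem:stable}(1).

\smallskip\noindent\textbf{Case $b(f)>h$.}
Let $f'$ and $f''$ be the left and right children of $f$. From $f'$, always descend to the leftmost heavy child, until a base is reached. Let $\beta'$ be its certificate. Along this descent the left side subtrees are light, and the right ones have certificates of error at most $2H$ by induction. By Lemma~\ref{lem:contexts}, the context traversed has a certificate $(u',v')$ of error at most $(KE,2KH)$. So $\sigma'=u'\beta'v'$ is a certificate of $f'$ of error at most $3KH$ and rank at most $r$.

Symmetrically, descending to the right from $f''$ gives a certificate $\sigma''=u''\beta''v''$ of $f''$ with the same bounds, in which $v''$ has error at most $KE$. Then $s=\sigma'\sigma''$ is a certificate of $f$ of error at most $6KH$. It has rank $r$ by~\eqref{eq:shallow2}.

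We check that $s$ is stable. One child of $f$, say $f'$, has $b(f')\ge h$. By induction it has a stable certificate $\rho$ of rank $r$ and error at most $2H$. The certificate $\rho\sigma''$ of $f$ has error at most $6KH$, hence rank $r$. Therefore $\rho$, $\rho\sigma''$, $\sigma''$ and $s$ generate the same ideal, and $s$ is stable.

Finally write $s=(u'\beta')\,(v'u'')\,(\beta''v'')$. The two outer factors have rank $r$ and error at most $KE+E$ each. By Lemma~\ref{lem:stable}(2) and (C4), the error of $s$ is in fact at most $2(KE+E)\le H$.
\end{proof}

\section{Algorithm for robust verification of PDTA}\label{sec:algo}

\subsection{The upper bounds}

Let $\cA$ be simple. We may assume $q_0\notin F$, since the empty run is trivial to check. The following sets of nonempty paths are context-free, and the usual constructions give a common grammar $G$ for them in polynomial time:
\begin{itemize}
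\item $L(A)$, the accepting finite paths, for either notion of finite acceptance;
\item $L(I_q)$, the paths from $q_0$ to $q$;
\item $L(O_q)$, the paths from $q$ to $q$ that use a transition of $\Delta_F$.
\end{itemize}
Recall that a path is executable from the empty stack, hence from every stack. The algorithm saturates the rules for $G$ and checks the following condition:
\begin{description}
\item[(safety)] $(\zero,p)\in Z(a)$ for some $p\in V$ and $a\in S_A$;
\item[(B\"uchi)] $(\zero,p)\in Z(a)$ and $(p,p)\in Z(b)$ for some $q\in Q$, $p\in V$, $a\in S_{I_q}$ and $b\in S_{O_q}$.
\end{description}

\begin{lemma}\label{lem:criterion}
If the condition holds, then $\cA_\delta$ has an accepting run for every $\delta>0$. If $\cA_{1/N}$ has an accepting run for $N=2T+1$, then the condition holds.
\end{lemma}

\begin{proof}
For safety, the first statement follows from soundness and Lemma~\ref{lem:average}(1). For the second, Lemma~\ref{lem:average}(2) gives a bundle of $N>T$ traces from $\zero$, and completeness gives the required $a$.

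Suppose the B\"uchi condition holds. Soundness gives $\delta$-good random traces from $\zero$ to $p$ along some $w\in L(I_q)$, and from $p$ to $p$ along some $w'\in L(O_q)$. Concatenating them gives a $\delta$-good random trace along the accepting path $ww'^{\,\omega}$. Now apply Lemma~\ref{lem:average}(1).

Conversely, take an infinite accepting run of $\cA_{1/N}$ and a bundle of $N$ traces from $\zero$ along its path. There are infinitely many positions after which the stack never drops below its current height. Choose two of them, $0<i<i'$, with the same state $q$, the same tuple of trace values in $V^N$, and a transition of $\Delta_F$ in between. The prefix up to $i$ is in $L(I_q)$, and the factor from $i$ to $i'$ is in $L(O_q)$. Completeness gives $a\in S_{I_q}$ and $b\in S_{O_q}$, each with at most $T$ exceptional traces. As $N>2T$, some trace is exceptional for neither. Its value at position $i$ is the required $p$.
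\end{proof}

Now start from an arbitrary PDTA $\cA$ and apply Lemma~\ref{lem:normal}. The resulting grammar and monoid have size $\mathrm{poly}(|\cA|)\cdot2^{\mathrm{poly}(m)}$. By Theorem~\ref{thm:rules} and Lemma~\ref{lem:criterion}, robustness is decided in time $\mathrm{poly}(|\cA|)\cdot2^{\mathrm{poly}(m)}$, and a robust automaton tolerates $\delta=1/(2T+1)$. This proves the upper bound in Theorem~\ref{thm:main}(1), and Theorem~\ref{thm:main}(2).

The running time is polynomial in the number of states and transitions. We can therefore afford a product with an exponentially large B\"uchi automaton, so robust LTL model checking of PDTA is in EXPTIME as well.

\subsection{Drifting clocks}

In Puri's model, guards are exact but clocks are not. Under \emph{drift $\varepsilon$}, a delay $d$ increases each clock by an independent amount in $[(1-\varepsilon)d,(1+\varepsilon)d]$.

\begin{proposition}\label{prop:drift}
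For a PDTA without age or diagonal constraints, one can decide in exponential time whether there is $\varepsilon>0$ such that it has no accepting run under drift $\varepsilon$. If so, a doubly exponentially small $\varepsilon$ suffices.
\end{proposition}

\begin{proof}
Given $\cA$ with largest constant $M$, we build a PDTA $\cB$. Its state stores the \emph{class} of each clock of $\cA$: a point $n\le M$, an interval $(n,n+1)$ with $n\le M$, or \emph{large}, meaning at least $M+1$. The classes determine all guards of $\cA$. The clock $x$ of $\cB$ is reset whenever $x$ is reset in $\cA$ or \emph{ticks}, that is, reaches an integer at most $M+1$. A further clock $z$ is reset by every transition.

A transition of $\cB$ first determines whether the delay was zero or positive, by an exact constraint $z\le0$ or $z>0$. After a positive delay, each point class $n$ becomes $(n,n+1)$, and each clock that is not large must satisfy the soft constraint $x\le1$. Any of these clocks may then tick, which requires the soft constraint $x\ge1$ and advances the class to $n+1$. Finally the transition may simulate a transition of $\cA$. Only such a simulation can enter a final state.

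Under drift $\varepsilon\le1/2$, a clock needs between $1-2\varepsilon$ and $1+2\varepsilon$ time units to grow by $1$. So a run of $\cA$ under this drift gives a run of $\cB_{2\varepsilon}$.

Conversely, take a run of $\cB_\delta$ with $\delta\le1/2$, and cut time at the ticks and resets of $x$. On a segment that ends with a tick, let $x$ grow linearly by exactly $1$. On any other segment, let it grow at rate $1/(1+2\delta)$; unless $x$ is large, it then grows by less than $1$. All rates lie in $[1-2\delta,1+2\delta]$, and at every transition $x$ lies in its stored class. This is a run of $\cA$ under drift $2\delta$.

Finally, $\cB$ has exponential size, but its parameter $m$ is polynomial. So the algorithm above applies.
\end{proof}

\subsection{The lower bounds}

We now prove the rest of Theorem~\ref{thm:main}. All constraints below are soft.

\paragraph{Hardness.}
By Cook's theorem on auxiliary pushdown automata~\cite{Cook71}, reachability is EXPTIME-hard for pushdown programs with Boolean variables $b_1,\dots,b_n$, initially $0$, in which each step accesses one variable. We simulate such a program with clocks $x_1,\dots,x_n,z$.

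A step is simulated by a \emph{round} of $n+1$ transitions, all guarded by $z=4$. The $i$th transition reads $b_i$ as $0$ with the guard $x_i\le5$, or as $1$ with the guard $x_i\ge7$. It resets $x_i$ if and only if the new value of $b_i$ is $0$. The last transition performs the stack operation and resets $z$.

Every computation is simulated in $\cA_0$. Conversely, let $\delta\le1/2$. At the start of a round of $\cA_\delta$, we have $x_i\le2\delta$ if $b_i=0$, and $x_i\ge4-\delta$ if $b_i=1$. So when $b_i$ is read, $x_i\le4+3\delta<7-\delta$ in the first case, and $x_i\ge8-2\delta>5+\delta$ in the second. Hence all variables are read correctly, and $\cA$ is robust if and only if the program cannot reach its target. Unguarded loops on the target, which can also empty the stack, give hardness for all three notions of acceptance.

\paragraph{Small tolerance.}
Consider a procedure that, on an argument $j>0$, calls itself twice with argument $j-1$. Run it on $j=2^n-1$, keeping $j$ in $n$ Boolean variables. This is a program of size polynomial in $n$ with a single computation, which is finite and has $\rho\ge2^{2^n-1}$ steps. Simulate it as above. Add a clock $y$, and begin each round with a transition guarded by $y=4$ that resets $y$. After the last round, enter $F$ with the guard $z\le0\wedge y\ge1$.

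At that point $y-z\le2\rho\delta$, so $F$ is unreachable for small $\delta$ and the automaton is robust. For $\delta=1/\rho$, however, we can reset $y$ at the times $4i-i/\rho$ and take all other transitions of round $i$ at time $4i$. This run enters $F$, which proves Theorem~\ref{thm:main}(3).

\section{Other storage mechanisms}\label{sec:storage}

We model a storage mechanism by the class $\cC$ of languages of finite words that it defines. We assume that $\cC$ is effectively closed under rational transductions, as is the case for the usual ones. A \emph{timed $\cC$-system} is a timed automaton without a stack, together with a language $L\in\cC$ over its transitions. A finite run is accepting if it ends in $F$ and its path belongs to $L$.

A \emph{distance automaton} is a finite automaton with weights in $\mathbb N$ on its transitions. It maps a word to the least total weight of an accepting run, or to $\infty$ if there is none.

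\begin{theorem}\label{thm:storage}
The following problems reduce to each other:
\begin{enumerate}
\item robust safety of timed $\cC$-systems;
\item given $L\in\cC$ and a distance automaton, is its function bounded on $L$?
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{From 1 to 2.} The constructions of Lemma~\ref{lem:normal} only annotate paths by a finite automaton. So we may assume that $\cA$ is simple and that $L$ contains only paths from $q_0$ to $F$.

For $w=t_1\cdots t_n$, consider the network on $V\times\{0,\dots,n\}$ with an edge from $(p,i-1)$ to $(p',i)$ for each $(p,p')\in R_{t_i}$. Its capacity is $\infty$ if $(p,p')\in Z_{t_i}$, and $1$ otherwise. Let $f(w)$ be the minimum capacity of a cut separating $(\zero,0)$ from the last layer. As in~\cite{CFO21}, $f$ is computed by a distance automaton whose state is the source side of the cut in the current layer.

If $f(w)\ge N$, there is an integral flow of value $N$. It splits into $N$ traces, of which at most $|V|^2$ are faulty at each step. By Lemma~\ref{lem:average}(1), $w$ has a run for $\delta=|V|^2/N$. Conversely, if $w$ has a run for $\delta=1/N$, take the bundle of Lemma~\ref{lem:average}(2). Each of its $N$ traces crosses every cut, and each edge of capacity $1$ carries at most $2k$ of them. So $f(w)\ge N/(2k)$. Hence the system is robust if and only if $f$ is bounded on $L$.

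\textbf{From 2 to 1.} An \emph{$S$-automaton} is a finite automaton with counters, initially $0$, that can be incremented, reset and checked. It maps a word to the supremum, over accepting runs, of the least checked value, where $\inf\emptyset=\infty$ and $\sup\emptyset=0$. By the duality theorem for cost functions~\cite{Col09}, a distance automaton can be effectively converted into an $S$-automaton whose function is bounded on exactly the same sets of words.

We simulate the $S$-automaton with a clock $z$ and a clock $x_\gamma$ for each counter $\gamma$. Time is divided into rounds by transitions that have the exact guard $z=2$ and reset $z$. After an initial empty round, each round performs at most one action per counter. In it, each $x_\gamma$ is reset exactly once, in any order, under the exact constraint $z\le1$. The value of $z$ at this moment is the \emph{phase} of $\gamma$, initially $0$. The value of $x_\gamma$ at this moment is $2$ plus the increase in phase. The reset has a further guard, depending on the action:
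\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{none:}&\text{exact }x_\gamma\le2, & \text{increment:}&\text{soft }x_\gamma\le2,\\
\text{reset:}&\text{exact }z\le0, & \text{check:}&\text{exact }x_\gamma\le2\wedge z\ge1.
\end{array}
\]
Under enlargement $\delta$, the phase of a counter of value $n$ is at most $\min(1,n\delta)$, and this bound can be attained by all counters throughout the run. So a run of the $S$-automaton can be simulated if and only if all its checked values are at least $1/\delta$. Allow only the paths that simulate the reading of a word of $L$. They form a language in $\cC$, and the resulting system is robust if and only if the function is bounded on $L$.
\end{proof}

\begin{corollary}
Robust safety is decidable for timed automata with several stacks and a bounded number of phases. It is undecidable for timed automata with counters that can be incremented, decremented and reset, although exact safety is decidable for them.
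\end{corollary}

\begin{proof}
The behaviours of a phase-bounded system, viewed as words with matching edges, form an MSO-definable class of bounded tree-width~\cite{MP11}. They can therefore be interpreted, by MSO formulas, in a regular set of finite trees. The function of a distance automaton is definable in cost MSO, up to boundedness, and remains so after such an interpretation. Boundedness of cost MSO over finite trees is decidable~\cite{CoL10}.

Counters with resets are reset nets, for which coverability is decidable and boundedness is not~\cite{DFS98}. Exact safety reduces to coverability by the region construction. Given a reset net, make its transitions silent, and add a final phase that reads one letter for each token it removes. The net is bounded if and only if word length is bounded on the resulting coverability language. Now apply Theorem~\ref{thm:storage}.
\end{proof}

\section{Discussion and Future work}

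We have shown that robust verification of PDTA has the same complexity as exact verification, although the stack can lower the tolerated error from exponentially to doubly exponentially small. Safety and liveness are both read off the same saturated sets: liveness only asks for a pair $(p,p)$ in the summary of a loop.

Our results are theoretical, and we have not implemented the algorithm. Its summaries are small sets of integer valuations rather than zones. A symbolic version in the style of~\cite{AGP21} is the natural next step, since the acceleration $Z\mapsto ZRZ$ makes sense for any representation of clock relations that is closed under composition.

The algorithm gives a safe value of $\delta$, but not the largest one. We also leave open robust safety for timed automata with Petri net counters, without resets. By Theorem~\ref{thm:storage}, this is exactly the boundedness problem for distance automata over Petri net languages.

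\end{document}
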